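\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{openproblem}[theorem]{Open problem}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T_n}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\RT}{\mathcal T(n,r)}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Av}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{\scshape The Order of the Localization Number\\ of Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the localization game, an invisible robber walks on a graph $G$. In each round the cops probe $k$ vertices and are told how far she is from each of them. The least $k$ that allows the cops to identify her position is the localization number $\zeta(G)$. For the random geometric graph with $n$ vertices and radius $r$ on the torus of area $n$, Lichev, Mitsche and Pra\l{}at estimated $\zeta(G)$ up to poly-logarithmic factors. We determine it up to a constant factor: from the connectivity threshold up to $r<\sqrt n/4$, asymptotically almost surely
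\[
\zeta(G)=\Theta\left(\frac{r^{4/3}}{(\log r)^{1/3}}+\frac{\log n}{\log(e+r^2/\log n)}\right).
\]
In particular, the order of $\zeta(G)$ is not monotone in $r$. We also show that the localization number is of smaller order than the metric dimension precisely when $r=o(\sqrt n)$.
\end{abstract}

\hspace{1em}Keywords: random geometric graphs, localization number, metric dimension, VC-dimension

\hspace{1em}MSC Class: 05C80, 05C57, 60D05

\section{Introduction}

\subsection{Localization game}

The \emph{localization game with $k$ sensors} is played on a connected graph $G=(V,E)$ by the cops and a robber, who is invisible to them. A round has three steps:
\begin{enumerate}
\item[a)] the cops put sensors on at most $k$ vertices of their choice;
\item[b)] the robber stays where she is or crosses one edge (in the first round she picks any vertex);
\item[c)] every sensor reports its graph distance to the robber.
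\end{enumerate}
The cops win as soon as only one current position of the robber is consistent with all reports received. The \emph{localization number} $\zeta(G)$ is the least $k$ for which they can force a win in finitely many rounds. The game goes back to Seager~\cite{Seager} and to Carraher et al.~\cite{Carraher}; see~\cite{Bosek} for the version with several sensors. The least number of sensors that guarantees a win in the first round is the \emph{metric dimension} $\beta(G)$.

\subsection{Random geometric graphs}

Let $\T=\R^2/(\sqrt n\,\mathbb Z)^2$ be the flat torus of area $n$, and let $d_T$ be its metric. The vertices of the \emph{random geometric graph} $G\in\RT$ are $n$ independent uniform points of $\T$. Two of them are adjacent if their distance is at most $r=r(n)$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. Connectivity has a sharp threshold at $r_c=\sqrt{(\log n)/\pi}$, see~\cite{Penrose97}. Throughout the paper we assume that
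\begin{equation}\label{eq:range}
\tfrac12\sqrt{\log n}\le r<\sqrt n/4 .
\end{equation}
For smaller radii $G$ is a.a.s.\ disconnected. The upper restriction is the same as in~\cite{LMP}.

\subsection{Asymptotic notation}

Logarithms are natural. The constants implicit in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute, and $g\ll h$ means $g=o(h)$. All inequalities are claimed only for sufficiently large $n$. By~\eqref{eq:range}, $r$ is then large as well.

\subsection{Our main result}

Lichev, Mitsche and Pra\l{}at~\cite[Theorem~1.1]{LMP} studied $\zeta(G)$ for $G\in\RT$ and $70\sqrt{\log n}\le r<\sqrt n/4$. Their upper bound is $O(r^{4/3})$ for $r\ge\log^{3/2}n$ and $O(\min\{r^2,\log^2n\})$ for smaller $r$. Their lower bound is $\Omega(r^{4/3}/(\log n)^{1/3})$ for $r\ge\log n$, roughly $r^2/\log n$ for $r$ just below $\log n$, and $\Omega(\log n/\log(r^2/\log n))$ in the rest of the range. These are the best bounds we are aware of, and they match only when $r=\Theta(\sqrt{\log n})$. We close the gap for every $r$. Define
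\[
f=f(n,r)=\frac{r^{4/3}}{(\log r)^{1/3}}+\frac{\log n}{\log(e+r^2/\log n)} .
\]

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let $r=r(n)$ satisfy~\eqref{eq:range} and let $G\in\RT$. Then a.a.s.\ either $G$ is disconnected or
\[
c f\le \zeta(G)\le C f .
\]
In particular, fix $\eta>0$ and put $r_*=(\log n)^{3/4}/(\log\log n)^{1/2}$. Then a.a.s.\ the following hold.
\begin{enumerate}
\item If $r_*\le r<\sqrt n/4$, then $\zeta(G)=\Theta\big(r^{4/3}/(\log r)^{1/3}\big)$.
\item If $(1+\eta)r_c\le r\le r_*$, then $\zeta(G)=\Theta\big(\log n/\log(e+r^2/\log n)\big)$.
\end{enumerate}
\end{theorem}

This improves the upper bound of~\cite{LMP} by an unbounded factor whenever $r\gg\sqrt{\log n}$, and the lower bound whenever $r_*\ll r\le n^{o(1)}$. For instance, at $r=\log n$ the earlier bounds are $\Omega(\log n)$ and $O(\log^2n)$, and the true order is $(\log n)^{4/3}/(\log\log n)^{1/3}$.

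The last open problem of~\cite{LMP} asks for the localization number near the connectivity threshold, and points out that the lower bound obtained there is not monotone in $r$. On the torus, Theorem~\ref{thm:main} settles both points. The localization number has order $\log n$ at the threshold, drops to order $\log n/\log\log n$, and starts to grow only at $r_*$. Another problem from~\cite{LMP}, on the ratio $\zeta(G)/\beta(G)$, is answered for the torus in Section~\ref{sec:outlook}.

\subsection{Main ideas behind the proofs}

We keep the general plan of~\cite{LMP}. The cops first confine the robber to a region of diameter $O(r)$ and then resolve that region in one round. The robber hides in a clique that contains either many close pairs of vertices or many twins. Both sides of the argument need new ingredients.

The critical pairs have length about $(\log r/r)^{1/3}$, and a region of diameter $r$ contains about $r^{4/3}(\log r)^{2/3}$ of them. For the upper bound, the sensors of~\cite{LMP} are chosen at random. We choose most of them greedily instead, so we need to know that \emph{every} large family of close pairs has a sensor that distinguishes unusually many of its members. This follows from Lemma~\ref{lem:rich}, the main step of the paper. Its proof is a multiplicative-weights argument, in which the weights are renormalized in every unit square and are then smoothed by averaging over circular arcs. The resulting failure probability is small enough for a union bound over all families and all regions, even when $r$ is poly-logarithmic.

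For the lower bound, the factor $(\log n)^{1/3}$ in~\cite{LMP} comes from a union bound over $n$ possible sensors. We show that these sensors cut the robber's clique in only $r^{O(1)}$ different ways, which replaces $\log n$ with $\log r$.

\subsection{Related results}

The closest result outside~\cite{LMP} is due to Alon, Bollob\'as, Kim and Vu~\cite{ABKV}. They proved that the least number of lines separating $N$ random points in a square is a.a.s.\ $\Theta(N^{2/3}/(\log N)^{1/3})$; see also~\cite{HJ}. With $N=r^2$ this is the first term of $f$, and the idea of gaining a logarithmic factor by covering close pairs economically is theirs. We do not use their hypergraph covering theorems. In our setting the separating curves are supplied by the graph, distant sensors separate along complicated curves, and the robber may pick the least typical region of the torus.

Balls in planar unit disk graphs have VC-dimension at most $4$. This was proved by Abu-Affash et al.~\cite{AA} and extended in~\cite{DKP,CGL}. Lemma~\ref{lem:vc} adapts the crossing argument of these papers to the torus. For the binomial random graph, the localization number was studied in~\cite{DFP,DEFMP} and the metric dimension in~\cite{BMP}.

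\section{Preliminaries}

\subsection{Reformulation of the game}

A vertex $z$ \emph{distinguishes} two vertices $x,y$ if $d_G(z,x)\ne d_G(z,y)$. A set distinguishes them if one of its elements does. Note that $x$ distinguishes itself from every other vertex.

We use the standard description of the game by sets of possible positions (see~\cite{DEFMP,LMP}). Start with $R_0=V$. In round $i$ the sensors partition the closed neighbourhood $N[R_{i-1}]$ into classes of vertices that they do not distinguish. The robber selects a class $R_i$, and she loses if $|R_i|=1$.

\begin{observation}\label{obs:clique}
Suppose that $G$ has a clique $K$ such that every set of at most $k$ vertices fails to distinguish some two vertices of $K$. Then $\zeta(G)>k$.
\end{observation}
\begin{proof}
If $R_{i-1}$ meets $K$, then $K\subseteq N[R_{i-1}]$, so the robber can choose $R_i$ with $|R_i\cap K|\ge2$.
\end{proof}

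\subsection{Notation}

We abbreviate $\ell=\log r$ and $\log^+x=\max\{\log x,0\}$. The closed ball of radius $\rho$ around $x\in\T$ is $\Bb(x,\rho)$. We write $|X|$ for the cardinality of a finite set and for the area of a region. Events of probability zero, such as a vertex lying on the boundary of a square in a tessellation, are ignored.

\subsection{De-Poissonization}

In the \emph{Poisson model}, $V$ is a Poisson process of intensity $1$ on $\T$. Conditioning on $|V|=n$ gives $\RT$, and this event has probability $\Theta(n^{-1/2})$. Hence a property that fails with probability $O(1/n)$ in the Poisson model holds a.a.s.\ in $\RT$. We often use the Mecke formula~\cite[Chapter~4]{LP}: for measurable $F\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{\substack{x_1,\dots,x_m\in V\\ \text{distinct}}}F(x_1,\dots,x_m;V)=\int \E F\big(x_1,\dots,x_m;V\cup\{x_1,\dots,x_m\}\big)\,dx_1\cdots dx_m .
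\end{equation}

\subsection{Concentration inequalities}

If $X$ is a Poisson variable or a sum of independent Bernoulli variables, then for all $s\ge0$,
\begin{equation}\label{eq:chernoff}
\E e^X\le e^{2\E X},\qquad \Prob(X\ge2\E X+s)\le e^{-s},\qquad \Prob(X\le\E X/2)\le e^{-\E X/8}.
\end{equation}
In the Poisson model, every bounded $g\ge0$ with positive integral satisfies
\begin{equation}\label{eq:lowertail}
\Prob\Big(\sum_{z\in V}g(z)\le\frac12\int g\Big)\le\exp\left(-\frac{(\int g)^2}{8\int g^2}\right).
\end{equation}
Indeed, $\E e^{-u\sum g(z)}=\exp\int(e^{-ug}-1)\le\exp(-u\int g+\frac{u^2}2\int g^2)$ for $u\ge 0$, and we apply Markov's inequality with $u=\int g/(2\int g^2)$.

\subsection{Euclidean vs.\ graph distances}

Clearly $d_T(u,v)\le r\,d_G(u,v)$. We need only a rough converse, but it has to be valid down to the connectivity threshold.

\begin{lemma}\label{lem:dist}
There is an absolute constant $K\ge1$ such that a.a.s.\ $G\in\RT$ is either disconnected or satisfies $d_G(u,v)\le K(d_T(u,v)/r+1)$ for all $u,v\in V$.
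\end{lemma}
\begin{proof}
Tessellate $\T$ into equal square cells of side between $r/4$ and $r/3$. The vertices in two cells with a common side form a clique, and a shortest path has at most two vertices in any cell. The claim is therefore immediate if there are fewer than $200$ cells in a row, so assume otherwise.

Any $65$ given cells are all empty with probability at most $e^{-65r^2/16}\le n^{-65/64}$. Hence a.a.s.\ every block of $150\times150$ cells contains at most $64$ empty cells. Assume that this holds and that $G$ is connected.

Let $u,v$ be vertices in a common $20\times20$ block. Among the $65$ concentric rings of cells around this block, some ring has no empty cell. Any two vertices in that ring are at graph distance $O(1)$. Take a shortest path from $u$ to a vertex in the ring, draw its edges as segments, and let $ab$ be the first edge that meets the ring. The part of the path before this edge stays inside the ring, so it has length $O(1)$. A point where $ab$ meets the ring is within $r/2$ of $a$ or $b$, and within $\sqrt2r/3<r/2$ of a vertex in the ring. Thus $u$ is at graph distance $O(1)$ from the ring. The same holds for $v$, and so $d_G(u,v)=O(1)$.

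For general $u,v$, cut the geodesic between them into $\lceil d_T(u,v)/r\rceil$ pieces of length at most $r$. For each cut point choose a vertex in the $9\times9$ block centred at its cell; this is possible because $81>64$. Together with $u$ and $v$, these vertices form a sequence in which consecutive terms lie in a common $20\times20$ block.
\end{proof}

\section{Upper bound}\label{sec:upper}

We begin with the first phase of the cops' strategy.

\begin{lemma}\label{lem:phase1}
Suppose that $G$ satisfies the inequality in Lemma~\ref{lem:dist}. Then, with $O(1)$ sensors, the cops can confine the robber to a known ball of radius $3Kr$.
\end{lemma}
\begin{proof}
Suppose that she is known to be in $\Bb(o,R)$ with $R\ge3Kr$; at the start we may take $R=\sqrt n$. After her next move she is in $\Bb(o,2R)$. Put sensors on a maximal set of vertices in $\Bb(o,2R)$ with pairwise distances greater than $R/(8K)$. This set has $O(K^2)$ elements. One of them is within $R/(8K)$ of the robber, so the smallest report is at most $R/(8r)+K$. The robber is then within $R/8+Kr\le R/2$ of the sensor that gave this report. We repeat until $R<3Kr$.
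\end{proof}

Tessellate $\T$ into equal squares of side between $r/3$ and $r/2$, which we call \emph{tiles}. The second phase relies on the next statement.

\begin{lemma}\label{lem:tile}
Fix a tile $Q$. In the Poisson model, with probability $1-O(n^{-2})$ there is a set $W(Q)$ of $O(f)$ vertices that distinguishes every vertex in $Q$ from every other vertex of $G$.
\end{lemma}

Since there are at most $n$ tiles, in $\RT$ a.a.s.\ all the sets $W(Q)$ exist. One round after the end of the first phase, the robber is in a known ball of radius $(3K+1)r$. This ball meets $O(1)$ tiles, and the union of their sets $W(Q)$ locates her. So the upper bound in Theorem~\ref{thm:main} follows from Lemma~\ref{lem:tile}, which we prove in the rest of this section.

\bigskip

We work in the Poisson model. Let $S$ be the square of side $\lceil3r\rceil<\sqrt n$ concentric with $Q$. We identify $S$ with a subset of $\R^2$ and divide it into \emph{unit cells}. Note that $r^2/9\le|Q|\le r^2/4$ and $|S|\le10r^2$. Put
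\[
t=r^{4/3}\ell^{2/3}+\log n,\qquad q=r^2/t,\qquad \delta=r^{-0.3}.
\]
We shall repeatedly use that $t/\ell\ge r^{1.33}$ and $r^{3}e^{-3t}\le n^{-2}$.

Let $q_0$ be a large absolute constant. If $q<q_0$, then $\log n\ge r^2/(2q_0)$, and hence $f=\Omega(r^2)$. In this case we take $W(Q)=V\cap Q$. By~\eqref{eq:chernoff}, this set has size at most $2|Q|+3t=O(r^2)$ with probability at least $1-e^{-3t}$.

From now on assume that $q\ge q_0$. Then
\begin{equation}\label{eq:target}
t/\ell\le t/\log q=O(f).
\end{equation}
The first inequality holds because $q\le r^{2/3}$. For the second, if $\log n\le r^{4/3}\ell^{2/3}$, then $q\ge\sqrt r$ and $t/\log q=O(r^{4/3}/\ell^{1/3})$. Otherwise $t\le2\log n$, and $\log(e+r^2/\log n)\le\log(e+2q)\le2\log q$.

For $j\in\{1,\dots,6\}$ and $0<a\le1$, define the thin arc
\[
\Gamma_j(a)=\big\{(\rho\cos\varphi,\rho\sin\varphi):\ r-a/2<\rho\le r,\ \ (j-1)\pi/3\le\varphi<j\pi/3\big\}.
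\]
Its area is between $ra/2$ and $ra$, and $Q+\Gamma_j(a)\subseteq S$. For distinct $x,y\in\T$, let $h$ be a shortest vector with $x=y+h$. The \emph{type} of $(x,y)$ is the index $j$ for which the direction of $h$ lies in $[(j-1)\pi/3,j\pi/3)$.

\begin{observation}\label{obs:arc}
Let $\Gamma=\Gamma_j(a)$.
\begin{itemize}
\item[(a)] If a pair of vertices $(x,y)$ has type $j$ and $d_T(x,y)\ge a$, then every vertex in $x+\Gamma$ distinguishes $x$ and $y$.
\item[(b)] For every $h\in\R^2$ we have $|\Gamma\cap(\Gamma+h)|=O(ra\min\{1,a/|h|\})$.
\end{itemize}
\end{observation}
\begin{proof}
(a) Let $z=x+\gamma$ with $\gamma\in\Gamma$, and let $x=y+h$ as above. As $d_T(z,x)\le r$, it suffices to show that $d_T(z,y)>r$. This is clear if $|h|>2r$. Otherwise, since the angle between $\gamma$ and $h$ is at most $\pi/3$, we have $r<|\gamma|+|h|/2\le|\gamma+h|\le3r$. Every other vector from $y$ to $z$ has length at least $\sqrt n-3r>r$.

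(b) The set $\Gamma$ has diameter at most $r$, so we may assume that $10a\le|h|\le r$. If $z$ and $z-h$ lie in $\Gamma$, then $\big|2\langle z,h\rangle-|h|^2\big|\le ra$. Thus $\langle z,h/|h|\rangle$ belongs to a fixed subinterval of $[-0.6r,0.6r]$ of length $ra/|h|$. On a circle of radius $\rho\in(r-a/2,r]$ around the origin, this condition defines arcs of total length $O(ra/|h|)$. Integrating over $\rho$ gives the bound.
\end{proof}

Pairs at distance at least $\delta$ can be handled by random sensors, once a few exceptional vertices have been removed.

\begin{lemma}\label{lem:far}
With probability $1-O(n^{-2})$, some set of $O(t/\log q)$ vertices distinguishes all pairs $x\in V\cap Q$, $y\in V$ with $d_T(x,y)\ge\delta$.
\end{lemma}
\begin{proof}
Let $\kappa=q^{1/4}$. Call a vertex in $S$ \emph{crowded} if its unit cell contains more than $\kappa$ vertices. If $Y$ is the number of crowded vertices in a given cell, then for $q_0$ large,
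\[
\E\,\kappa^{Y/2}\le1+\sum_{i>\kappa}\frac{\kappa^{i/2}}{i!}\le1+\sum_{i>\kappa}\Big(\frac e{\sqrt\kappa}\Big)^i\le1+\frac1{10q}.
\]
The cells are independent and there are at most $10r^2=10qt$ of them. By Markov's inequality, the probability that there are at least $32t/\log q$ crowded vertices is at most $e^{t-4t}=e^{-3t}$.

Next fix $j$ and write $\Gamma=\Gamma_j(\delta)$. Call $x\in V\cap Q$ \emph{$j$-poor} if $x+\Gamma$ contains fewer than $|\Gamma|/2$ vertices. Let $m=\lceil t/\log q\rceil\le t$. Consider a fixed set $F$ of $m$ points in $Q$, with at most $\kappa$ in each unit cell, and put $g=\sum_{x\in F}\one_{x+\Gamma}$. A ball of radius $\rho\ge1$ contains $O(\kappa\rho^2)$ points of $F$. Hence, for every $x\in F$,
\[
\sum_{x'\in F}\min\Big\{1,\frac\delta{|x-x'|}\Big\}=O\Big(\kappa+\delta\sum_{i\le m}\sqrt{\kappa/i}\Big)=O\big(\kappa+\delta\sqrt{m\kappa}\big).
\]
By Observation~\ref{obs:arc}(b), $\int g^2=O\big(mr\delta(\kappa+\delta\sqrt{m\kappa})\big)$, while $\int g\ge mr\delta/2$. Since $r\delta\ge q$ and $r^2/m\ge q$, we obtain
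\[
\frac{(\int g)^2}{\int g^2}=\Omega\Big(m\min\Big\{\frac{r\delta}{\kappa},\frac r{\sqrt{m\kappa}}\Big\}\Big)=\Omega(mq^{3/8}).
\]
If all points of $F$ are $j$-poor, then $\sum_{z\in V}g(z)\le\frac12\int g$. By~\eqref{eq:mecke} and~\eqref{eq:lowertail}, the probability that there are $m$ vertices that are $j$-poor and not crowded is at most
\[
\frac{|Q|^m}{m!}\,e^{-\Omega(mq^{3/8})}\le\Big(eq\log q\cdot e^{-\Omega(q^{3/8})}\Big)^m\le q^{-3m}\le e^{-3t},
\]
provided that $q_0$ is large enough. Finally, by~\eqref{eq:chernoff}, $|V\cap S|\le23r^2$ with probability at least $1-e^{-3t}$.

Fix an outcome in which all these bounds hold. Put a sensor on every vertex that is crowded or $j$-poor for some $j$. This uses $O(t/\log q)$ sensors. In addition, select each vertex in $S$ independently with probability $20\ell/(r\delta)$. If $x\in V\cap Q$ is not $j$-poor, then $x+\Gamma_j(\delta)$ contains at least $r\delta/4$ vertices, and none of them is selected with probability at most $r^{-5}$. Whenever this happens, select $x$ too. The expected number of selected vertices is $O(r^{1.3}\ell)=O(t/\ell)$, so some selection has at most this size. Put sensors on it. Now every $x\in V\cap Q$ either carries a sensor or has a sensor in each of the six sets $x+\Gamma_j(\delta)$. Observation~\ref{obs:arc}(a) finishes the proof.
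\end{proof}

A \emph{close pair} is an ordered pair $(x,y)$ of distinct vertices with $x\in Q$ and $d_T(x,y)<\delta$. Its \emph{length} is $d_T(x,y)$. A \emph{matching} is a set of close pairs, no two of which share a vertex. By~\eqref{eq:mecke}, the expected number of matchings of size $m$ with all lengths at most $a$ is at most
\begin{equation}\label{eq:matchings}
\frac{(\pi a^2|Q|)^m}{m!}\le\frac{(r^2a^2)^m}{m!}\le\Big(\frac{er^2a^2}m\Big)^m .
\end{equation}
Let $H$ be the graph on $V$ whose edges are the close pairs, with their order forgotten.

\begin{lemma}\label{lem:close}
Let $\lambda=\sqrt t/r$. With probability $1-O(n^{-2})$ the following hold.
\begin{itemize}
\item[(a)] One can delete $O(t/\ell)$ vertices from $H$ so that the remaining edges are pairwise disjoint.
\item[(b)] If $t>r^{1.45}$, then every matching has size $O(t/\ell)$.
\item[(c)] The lengths $a_1\le a_2\le\cdots$ of the pairs in any matching satisfy
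\[
a_i>\frac{\sqrt i}{10r}\quad\text{for all } i\ge t,\qquad\text{and}\qquad\sum_i\log^+(\lambda/a_i)\le5t .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) A three-vertex path in $H$ has a vertex in $Q$, and its other vertices are within $2\delta$ of that one. For $m=\lceil6t/\ell\rceil$, the expected number of families of $m$ disjoint such paths is therefore at most $(O(r^2\delta^4)/m)^m\le r^{-m/2}\le e^{-3t}$. If there is no such family, delete the vertices of a maximal family of disjoint three-vertex paths.

(b) For $m=\lceil100t/\ell\rceil$ and $a=\delta$, the bound~\eqref{eq:matchings} is at most $r^{-0.04m}\le e^{-4t}$.

(c) For $m=i$ and $a=\sqrt i/(10r)$, the bound~\eqref{eq:matchings} is $(e/100)^i\le e^{-3i}$. Summing over $i\ge t$ proves the first assertion. For the second, let $Z=\sum_M\prod_{(x,y)\in M}\lambda/d_T(x,y)$, where $M$ ranges over the matchings with all lengths at most $\lambda$. By~\eqref{eq:mecke},
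\[
\E Z\le\sum_{m\ge0}\frac1{m!}\Big(|Q|\int_0^\lambda\frac\lambda a\,2\pi a\,da\Big)^m=e^{2\pi|Q|\lambda^2}\le e^{2t}.
\]
Thus $Z\le e^{5t}$ with probability at least $1-e^{-3t}$, and this implies the second assertion.
\end{proof}

It remains to distinguish the pairs of a matching economically. We first show that averaging over an arc almost annihilates a function whose mean on every unit cell is zero. Given $\Gamma=\Gamma_j(a)$, write
\[
\Av g(x)=\frac1{|\Gamma|}\int_{x+\Gamma}g .
\]

\begin{lemma}\label{lem:smooth}
If $g\in L^2(\R^2)$ is supported on $S$ and has integral zero on every unit cell, then $\|\Av g\|_2^2=O(r^{-2/3})\|g\|_2^2$.
\end{lemma}
\begin{proof}
The operator $\Av$ has Fourier multiplier $\mu(\xi)=|\Gamma|^{-1}\int_\Gamma e^{i\langle\xi,\gamma\rangle}d\gamma$, and $|\mu|\le1$. Van der Corput's lemma~\cite[Chapter~VIII, \S1]{Stein} gives $\int_Ie^{is\cos\varphi}d\varphi=O(s^{-1/2})$, uniformly over $s>0$ and intervals $I$ of length at most $2\pi$. In polar coordinates this yields $|\mu(\xi)|=O((r|\xi|)^{-1/2})$.

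Put $\tau=r^{-1/3}$ and let $g_0$ be the orthogonal projection of $g$ to the frequencies $|\xi|\le\tau$. Let $\bar g_0$ be obtained by averaging $g_0$ on each cell of the unit grid. Then $g$ is orthogonal to $\bar g_0$, so Poincar\'e's inequality on the unit square gives
\[
\|g_0\|_2^2=\langle g,g_0-\bar g_0\rangle=O(\|g\|_2\|\nabla g_0\|_2)=O(\tau\|g\|_2\|g_0\|_2).
\]
Hence $\|g_0\|_2=O(\tau)\|g\|_2$. By Plancherel's theorem, $\|\Av g\|_2^2=O(\tau^2+(r\tau)^{-1})\|g\|_2^2=O(r^{-2/3})\|g\|_2^2$.
\end{proof}

We now come to the main step. For an integer $m\ge1$ and $0<a\le\delta$, define
\[
\theta(m,a)=\log\Big(1+\frac{9r\ell}{ma}\Big),\qquad k(m,a)=\Big\lfloor\frac{\ell}{20\,\theta(m,a)}\Big\rfloor .
\]

\begin{lemma}\label{lem:rich}
Let $\Gamma=\Gamma_j(a)$ with $a\le\delta$, and suppose that $k=k(m,a)\ge1$. Let $x_1,\dots,x_m$ be independent uniform points of $Q$. With probability at least $1-r^{-m/6}$, the set of points lying in at least $k$ of the sets $x_i+\Gamma$ has area at least $r^{3/2}$.
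\end{lemma}
\begin{proof}
Write $\theta=\theta(m,a)$, so that $e^\theta\le e^{\theta k}\le r^{1/20}$. For $0\le i\le m$, let $N_i(z)$ count the sets among $x_1+\Gamma,\dots,x_i+\Gamma$ that contain $z$, and let $E_i=\{z:N_i(z)\ge k\}$. For each unit cell $\sigma$ of $S$ and $z\in\sigma$, put
\[
Z_i(\sigma)=\int_\sigma e^{\theta\min\{N_i,k\}},\qquad w_i(z)=\frac{e^{\theta\min\{N_i(z),k\}}}{Z_i(\sigma)},
\]
and put $w_i=0$ outside $S$. Then $0\le w_i\le r^{1/20}$, and $w_i$ has integral $1$ on every cell of $S$. We follow the potential $\Phi_i=\sum_\sigma\log Z_i(\sigma)$. It is non-decreasing in $i$ and satisfies
\begin{equation}\label{eq:potential}
\Phi_0=0,\qquad\Phi_m\le|S|\,\theta k\le r^2\ell/2 .
\end{equation}

Adding $x_{i+1}$ multiplies $Z_i(\sigma)$ by
\[
1+(e^\theta-1)\int_{\sigma\cap(x_{i+1}+\Gamma)}w_i\one_{S\setminus E_i}.
\]
As $|\sigma\cap(x_{i+1}+\Gamma)|=O(a)$, the second summand is $O(r^{1/10}\delta)$, and so it is at most $1$. Using $\log(1+s)\ge s/2$ on $[0,1]$ and $|\Gamma|\ge ra/2$, we get
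\begin{equation}\label{eq:increment}
\Phi_{i+1}-\Phi_i\ge\tfrac14(e^\theta-1)\,ra\cdot\Av(w_i\one_{S\setminus E_i})(x_{i+1}).
\end{equation}

Call step $i\in\{0,\dots,m-1\}$ \emph{unlucky} if $|E_i|<r^{3/2}$ and $\Av(w_i\one_{S\setminus E_i})(x_{i+1})<1/2$. To bound the probability of this, condition on $x_1,\dots,x_i$ and suppose that $|E_i|<r^{3/2}$. On $Q$ we have
\[
\Av(w_i\one_{S\setminus E_i})=1+\Av(w_i-\one_S)-\Av(w_i\one_{E_i}).
\]
Since $\|w_i-\one_S\|_2^2\le\int w_i^2\le10r^{2+1/20}$, Lemma~\ref{lem:smooth} shows that $|\Av(w_i-\one_S)|>1/4$ only on a set of area $O(r^{4/3+1/20})$. Since $\int\Av(w_i\one_{E_i})=\int_{E_i}w_i\le r^{3/2+1/20}$, we have $\Av(w_i\one_{E_i})>1/4$ only on a set of area $O(r^{3/2+1/20})$. Dividing by $|Q|\ge r^2/9$, we see that each step is unlucky with conditional probability at most $r^{-0.4}$, whatever the past. The probability of at least $m/2$ unlucky steps is thus at most $2^mr^{-0.2m}\le r^{-m/6}$.

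Suppose that fewer than $m/2$ steps are unlucky and yet $|E_m|<r^{3/2}$. Then $|E_i|<r^{3/2}$ for all $i$, and~\eqref{eq:increment} gives
\[
\Phi_m\ge\frac m2\cdot\frac{(e^\theta-1)ra}8=\frac9{16}r^2\ell .
\]
This contradicts~\eqref{eq:potential}.
\end{proof}

\begin{lemma}\label{lem:sensor}
Suppose that $t\le r^{1.45}$, and let $m_0=\lceil40t/\ell\rceil$. With probability $1-O(n^{-2})$, the following holds for all $m\in[m_0,r^2]$ and all $b>0$. If a matching consists of $m$ pairs of the same type, each of length at least $b$, then some vertex distinguishes at least
\[
\frac{\ell}{40\log\big(1+18r\ell/(mb)\big)}
\]
of these pairs.
\end{lemma}
\begin{proof}
Let $a$ be the integer power of $2$ in $(b/2,b]$; we may assume that $b\le\delta$. It suffices to find a vertex that distinguishes $\max\{1,k(m,a)\}\ge\ell/(40\theta(m,a))$ of the pairs. If $k(m,a)=0$, then a vertex of any of the pairs will do. If $k(m,a)\ge1$, then $9r\ell/(ma)\le r^{1/20}$ and so $a\ge r^{-2}$. Thus only $O(r^2\ell)$ triples $(m,a,j)$ need to be considered, where $j$ is the type.

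Fix such a triple. For a matching $\{(x_i,y_i):i\le m\}$, let $E$ be the set of points lying in at least $k(m,a)$ of the sets $x_i+\Gamma_j(a)$. By Observation~\ref{obs:arc}(a), it is enough to show that $E$ contains a vertex for every matching of size $m$. A fixed set of area at least $r^{3/2}$ contains no vertex with probability at most $e^{-r^{3/2}}$. By~\eqref{eq:mecke} and Lemma~\ref{lem:rich}, the expected number of matchings for which $E$ contains no vertex is at most
\[
\frac{(r^{1.4})^m}{m!}\Big(r^{-m/6}+e^{-r^{3/2}}\Big)\le\Big(\frac{er^{1.4}}m\Big)^mr^{-m/6}+e^{r^{1.4}-r^{1.5}}\le r^{-m/12}+e^{-3t}\le2e^{-3t}.
\]
Here we used $\pi\delta^2|Q|\le r^{1.4}$ and $m\ge m_0\ge r^{1.33}$. A union bound over the triples completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tile}]
Assume that the conclusions of Lemmas~\ref{lem:far} and~\ref{lem:close} hold, as well as that of Lemma~\ref{lem:sensor} if $t\le r^{1.45}$. Put sensors on the sets given by Lemma~\ref{lem:far} and Lemma~\ref{lem:close}(a). The pairs that we still have to distinguish form a matching $M$. By~\eqref{eq:target}, it suffices to deal with $M$ using $O(t/\ell)$ further sensors. If $t>r^{1.45}$, then by Lemma~\ref{lem:close}(b) we can afford one sensor per pair. So let $t\le r^{1.45}$.

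Let $a_1\le\dots\le a_{|M|}$ be the lengths of the pairs in $M$. Lemma~\ref{lem:close}(c) and $a_i<\delta$ imply that $|M|\le\max\{t,100r^{1.4}\}\le r^2$. Define the decreasing function
\[
\psi(u)=\log\Big(1+\frac{216\,r\ell}{u\,a_{\lceil u/2\rceil}}\Big),\qquad u=1,\dots,|M|.
\]
We add sensors one at a time. Suppose that $u\ge12m_0$ pairs of $M$ are not yet distinguished. At least $u/2$ of them have length at least $a_{\lceil u/2\rceil}$, and $\lceil u/12\rceil$ of those have the same type. By Lemma~\ref{lem:sensor}, one more sensor reduces $u$ to some $u'\le u-\ell/(40\psi(u))$. Since $\psi$ is decreasing,
\[
1\le\frac{40}\ell(u-u')\psi(u)\le\frac{40}\ell\sum_{i=u'+1}^u\psi(i).
\]
When fewer than $12m_0$ pairs are left, we use one sensor for each. The number of sensors spent on $M$ is therefore at most
\[
12m_0+\frac{40}\ell\sum_{u=1}^{|M|}\psi(u)\le12m_0+\frac{80}\ell\sum_{i=1}^{|M|}\log\Big(1+\frac{216\,r\ell}{ia_i}\Big).
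\]

It remains to show that the last sum is $O(t)$. Note that $r^2\ell\le t^{3/2}$. By Lemma~\ref{lem:close}(c), the terms with $i\ge t$ contribute at most $\sum_{i\ge t}2160\,r^2\ell\,i^{-3/2}=O(t)$. For the other terms we use $r\ell/\lambda\le t$ and Lemma~\ref{lem:close}(c) again. They contribute at most
\[
\sum_{i<t}\log\Big(1+\frac{216\,t}i\Big)+\sum_i\log^+\frac\lambda{a_i}=O(t).\qedhere
\]
\end{proof}

\section{Lower bound}

We treat the two terms of $f$ separately, starting with the first.

\begin{theorem}\label{thm:lower1}
A.a.s.\ $G\in\RT$ is either disconnected or satisfies $\zeta(G)=\Omega(r^{4/3}/\ell^{1/3})$.
\end{theorem}

For a finite set $A\subseteq\T$ and $0<\eps\le1$, define
\[
U(A)=\bigcup_{a\in A}\Bb(a,r),\qquad\partial_\eps(A)=\{x\in\T:r<d_T(x,A)\le r+\eps\}.
\]
The following estimate plays the role of the perimeter and tube bounds in~\cite{LMP}. Its proof is the classical comparison of parallel sets inside Voronoi cells.

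\begin{lemma}\label{lem:shell}
Let $X$ be a closed square or the whole torus, and let $X^+$ be the set of points within distance $r$ of $X$. Then
\[
|\partial_\eps(A)\cap X|\le\frac{6\eps}r\,|U(A)\cap X^+| .
\]
\end{lemma}
\begin{proof}
For $a\in A$, let $P_a$ be the set of points of $\partial_\eps(A)\cap X$ for which $a$ is a nearest point of $A$. Let $I_a$ be the set of directions from $a$ to the points of $P_a$, and let $\omega_a$ be its angular measure. Then $|P_a|\le2r\eps\,\omega_a$. The points at distance between $r/2$ and $r$ from $a$, in a direction from $I_a$, form a set $P_a'$ of area $3r^2\omega_a/8$. Each of them lies on a segment from $a$ to a point of $P_a$. Hence it belongs to $U(A)\cap X^+$ and has $a$ as a nearest point of $A$. So the sets $P'_a$ are disjoint up to null sets, and the lemma follows by summing over $a$.
\end{proof}

Let $G_A$ be the geometric graph of radius $r$ on $A$. For $v\in A$ and an integer $j\ge0$, put
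\[
U_{v,j}=U\big(\{w\in A:d_{G_A}(v,w)\le j\}\big),
\]
and let $\mathcal U(A)$ be the family of all these sets.

\begin{lemma}\label{lem:vc}
For any finite $A\subseteq\T$ and any set $P\subseteq\T$ of $N$ points, there are at most $(N+1)^9$ distinct sets $U\cap P$ with $U\in\mathcal U(A)$.
\end{lemma}
\begin{proof}
A \emph{route} is a sequence of points in which consecutive points are within distance $r$ and all points, except possibly the last, belong to $A$. We draw its steps as geodesic segments. A point $x$ lies in $U_{v,j}$ if and only if some route of at most $j+1$ steps leads from $v$ to $x$. We call such a route a \emph{witness}.

Let $U=U_{v,j}$ and $U'=U_{v',j'}$, and let $x\in U\setminus U'$ and $x'\in U'\setminus U$. We claim that a witness for $x\in U$ and a witness for $x'\in U'$ are disjoint curves. Suppose that a step from $a$ to $b$ of the first meets a step from $a'$ to $b'$ of the second. The triangle inequality through a common point gives
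\[
d_T(a,b')+d_T(a',b)\le2r,\qquad d_T(a,a')+d_T(b,b')\le2r .
\]
Let $\alpha\ge1$ be the number of steps from $a$ to $x$, and $\alpha'\ge1$ the number from $a'$ to $x'$. By symmetry we may assume that $\alpha\ge\alpha'$.
\begin{itemize}
\item If $\alpha=\alpha'$, then by the first inequality and symmetry we may assume that $d_T(a,b')\le r$. We switch from the first route to the second by a step from $a$ to $b'$.
\item If $\alpha>\alpha'$, then $b\in A$. By the second inequality we can switch either from $a$ to $a'$ or from $b$ to $b'$.
\end{itemize}
In each case we obtain a route from $v$ to $x'$ with at most $j+1$ steps. This contradicts $x'\notin U$ and proves the claim.

By the Sauer--Shelah lemma~\cite{Sauer}, it suffices to show that no ten points $x_1,\dots,x_{10}$ are shattered by $\mathcal U(A)$. Suppose that they are. For each pair $e\subseteq\{1,\dots,10\}$, choose a member of $\mathcal U(A)$ that contains $x_i$ exactly when $i\in e$. Its two witnesses form a curve $\gamma_e$ joining these two points. By the claim, $\gamma_e\cap\gamma_{e'}=\emptyset$ whenever $e\cap e'=\emptyset$. Hence
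\[
H_1=\bigcup_{e\subseteq\{1,\dots,5\}}\gamma_e\qquad\text{and}\qquad H_2=\bigcup_{e\subseteq\{6,\dots,10\}}\gamma_e
\]
are disjoint. Both are finite unions of segments, so they can be regarded as graphs embedded in the torus.

Under every continuous map from $K_5$ to the plane, the images of some two vertex-disjoint edges meet (the van Kampen--Flores theorem, see~\cite[Section~5.1]{Mat}). Consequently neither $H_1$ nor $H_2$ is a planar graph. The genus of a graph is the sum of the genera of its components~\cite{BHKY}, so $H_1\cup H_2$ has genus at least $2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower1}]
Let $B$ be a fixed square of side $r/2$, so that $V\cap B$ is a clique, and let $A=V\setminus B$. Put $\eps=(\ell/r)^{1/3}$ and tessellate $B$ into cells of side $\eta\in[\eps/3,\eps/2]$. As in~\cite{LMP}, a cell is \emph{special} if it contains exactly two vertices; they form a \emph{special pair}. A set $U$ \emph{splits} a special pair if it contains exactly one of the two vertices. We shall prove that a.a.s.
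\begin{itemize}
\item[(i)] there are at least $r^2\eps^2/300$ special pairs, and
\item[(ii)] every $U\in\mathcal U(A)$ splits fewer than $500\ell$ of them.
\end{itemize}

This implies the theorem. Indeed, suppose that $G$ is connected. A sensor in $B$ distinguishes at most one special pair. For a sensor $v\in A$, let $j+1$ be its graph distance to $V\cap B$. The vertices of $B$ in $U_{v,j}$ are at distance $j+1$ from $v$, and the others are at distance $j+2$. So $v$ distinguishes exactly the special pairs split by $U_{v,j}$. By (i), (ii) and Observation~\ref{obs:clique}, $\zeta(G)=\Omega(r^2\eps^2/\ell)=\Omega(r^{4/3}/\ell^{1/3})$.

\medskip
To prove (i) and (ii), fix an arbitrary finite set $A$ outside $B$, and first let $V\cap B$ be a Poisson process of intensity $1$. The cells are special independently, each with probability at least $\eta^4/4$. The expected number of special cells is thus at least $r^2\eps^2/144$, and by~\eqref{eq:chernoff}, (i) fails with probability $e^{-\Omega(r^{4/3})}$.

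Let $Y(U)$ be the number of special pairs split by $U$. If $U=U(A')$ splits a special pair, then one of its vertices lies in $\partial_\eps(A')$. By~\eqref{eq:mecke} and Lemma~\ref{lem:shell},
\[
\E Y(U)\le\eta^2\,|\partial_\eps(A')\cap B|\le\frac{\eps^2}4\cdot\frac{6\eps}r\cdot\Big(\frac{5r}2\Big)^2\le10\ell .
\]
We now apply the symmetrization argument of Vapnik and Chervonenkis~\cite{VC}. Take an independent copy of the process in $B$, and define $Y'(U)$ accordingly. For each fixed $U$, Markov's inequality gives $\Prob(Y'(U)\le20\ell)\ge1/2$. Hence
\begin{equation}\label{eq:sym}
\Prob(\text{(ii) fails})\le2\,\Prob\big(\exists\,U\in\mathcal U(A):\ Y(U)\ge500\ell,\ Y'(U)\le20\ell\big).
\end{equation}
For each cell, condition on the unordered pair of configurations that the two processes have in it. What remains is one fair coin per cell, which assigns the two configurations to the two processes. The configurations with exactly two points contain at most $9r^2/\eps^2<r^3-1$ points in total. By Lemma~\ref{lem:vc}, at most $r^{27}$ sets $U$ have to be considered.

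For each such $U$, the sum $s=Y(U)+Y'(U)$ is now fixed, and $Y(U)-Y'(U)$ is a sum of at most $s$ independent random signs. The event in~\eqref{eq:sym} requires that $s\ge500\ell$ and $Y(U)-Y'(U)\ge0.9s$. By Hoeffding's inequality, this has probability at most $e^{-0.4s}\le r^{-200}$. Altogether, for every $A$, both (i) and (ii) hold with probability at least $1-r^{-10}$.

\medskip
As $r$ may be small compared with $n$, we de-Poissonize only inside $B$. In $\RT$, conditionally on $A$, the set $V\cap B$ consists of $N=n-|A|$ independent uniform points. Put $\mu=r^2/4$. By Chebyshev's inequality, a.a.s.\ $|N-\mu|\le\sqrt{\mu\ell}$. For such $N$, Stirling's formula gives
\[
\frac{e^{-\mu}\mu^N}{N!}\ge\frac{e^{-(N-\mu)^2/\mu}}{e\sqrt N}\ge r^{-3}.
\]
So, given $A$ with such a value of $N$, the probability that (i) or (ii) fails is at most $r^{-7}=o(1)$.
\end{proof}

If $r>\log n$, then the second term of $f$ is at most $\log n$ and is dominated by the first. The next statement therefore completes the proof of Theorem~\ref{thm:main}. The construction is the one used for the sparsest regime in~\cite{LMP}. We give the short proof because our range of $r$ is wider.

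\begin{theorem}\label{thm:lower2}
If $r\le\log n$, then a.a.s.\ $G\in\RT$ is either disconnected or satisfies
\[
\zeta(G)=\Omega\big(\log n/\log(e+r^2/\log n)\big).
\]
\end{theorem}
\begin{proof}
We work in the Poisson model. Put
\[
\rho=\frac{\log n}{100r}\le\frac r{25},\qquad p=e+\frac{r^2}{\log n},\qquad j=\Big\lceil\frac{10^{-4}\log n}{\log p}\Big\rceil .
\]
Call $o\in\T$ \emph{good} if $\Bb(o,\rho)$ contains exactly $j$ vertices and the annulus $\Bb(o,r+\rho)\setminus\Bb(o,r-\rho)$ contains none. In that case the $j$ vertices form a clique and have the same closed neighbourhood. Two of them can then be distinguished only by a sensor on one of the two. Observation~\ref{obs:clique} gives $\zeta(G)\ge j-1$, and $j\to\infty$.

The annulus has area $(\pi/25)\log n$. The ball is disjoint from it and has area $\mu=\pi\rho^2\le0.002\log n$. Moreover, $\mu/j\ge(\log n)/r^2\ge1/p$. Hence a fixed point is good with probability
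\[
n^{-\pi/25}\,\frac{e^{-\mu}\mu^j}{j!}\ge n^{-\pi/25-0.002}\,p^{-j}\ge n^{-0.2}.
\]
There are at least $n^{0.9}$ points of $\T$ with pairwise distances at least $3r$, and they are good independently. None of them is good with probability at most $\exp(-n^{0.7})$.
\end{proof}

\section{Outlook and open problems}\label{sec:outlook}

It is shown in~\cite{LMP} that a.a.s.\ $\zeta(G)=o(\beta(G))$ for $r\ll n^{3/10}$, and the question is raised of what happens for larger $r$. The tools above give the answer on the torus.

\begin{theorem}\label{thm:beta}
Let $r$ satisfy~\eqref{eq:range} and let $G\in\RT$. Then a.a.s.\ either $G$ is disconnected or
\[
\beta(G)=\Omega\big((nr^2/\log n)^{1/3}\big)\qquad\text{and}\qquad\beta(G)=O(nf/r^2).
\]
Consequently, for $r\ge(1+\eta)r_c$ with $\eta>0$ fixed, a.a.s.\ $\zeta(G)=o(\beta(G))$ if $r=o(\sqrt n)$, whereas both parameters are $\Theta(n^{2/3}/(\log n)^{1/3})$ if $r=\Theta(\sqrt n)$.
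\end{theorem}
\begin{proof}
For the upper bound, take the union of the sets $W(Q)$ from Lemma~\ref{lem:tile} over all $O(n/r^2)$ tiles.

For the lower bound we use the Poisson model. Put $\eps=(r\log n/n)^{1/3}$, tessellate the whole torus into cells of side between $\eps/3$ and $\eps/2$, and define special pairs as before. By~\eqref{eq:chernoff}, there are at least $n\eps^2/72$ special pairs with probability $1-O(1/n)$. Since $n\eps^2/\log n=(nr^2/\log n)^{1/3}$, it suffices to show that with probability $1-O(1/n)$ every vertex distinguishes $O(\log n)$ special pairs. By~\eqref{eq:mecke}, it is enough to prove this with probability $1-O(n^{-2})$ for one fixed vertex $v$ added to the process.

Explore the graph by breadth-first search from $v$. Let $D_k$ be the set of vertices at distance $k$ from $v$, and put $U_k=U(D_0\cup\dots\cup D_k)$ and $U_{-1}=\{v\}$. Let $\mathcal F_k$ be the information obtained by revealing the vertices in $U_{k-1}$. It determines $D_0,\dots,D_k$ and $U_k$, and conditionally on it the vertices outside $U_{k-1}$ still form a Poisson process.

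For $k\ge0$, let $X_k$ count the cells that contain both a vertex $y\in U_k\setminus U_{k-1}$ and a vertex $x\notin U_k$. Every special pair that avoids $v$ and is distinguished by $v$ is counted by some $X_k$. In a cell counted by $X_k$ we have $y\in D_{k+1}$, and hence $x\in\partial_\eps(D_k)\cap U_{k+1}$. It follows that $X_k$ is $\mathcal F_{k+2}$-measurable. It also follows that, given $\mathcal F_k$, the variable $X_k$ is a sum of independent indicators with total mean at most $\mu_k=\eps^2|\partial_\eps(D_k)|$.

By~\eqref{eq:chernoff}, $\E(e^{X_k-2\mu_k}\mid\mathcal F_k)\le1$. Thus the products of the factors $e^{X_k-2\mu_k}$ over even $k$ form a supermartingale, and so do the products over odd $k$. By Markov's inequality, with probability at least $1-2n^{-2}$,
\[
\sum_kX_k\le2\sum_k\mu_k+4\log n .
\]
A ball of radius $r$ is a union of six sectors of diameter at most $r$, and the vertices in one sector meet at most two of the sets $D_k$. So every point of $\T$ lies in at most $12$ of the sets $U(D_k)$. Lemma~\ref{lem:shell} now gives
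\[
\sum_k\mu_k\le\frac{6\eps^3}r\sum_k|U(D_k)|\le\frac{72\eps^3n}r=72\log n,
\]
which proves the lower bound.

Combining it with Theorem~\ref{thm:main}, we get
\[
\frac{\zeta(G)}{\beta(G)}=O\left(\Big(\frac{r^2\log n}{n\log r}\Big)^{1/3}+\frac{\log n}{n^{1/3}}\right),
\]
and this tends to $0$ if $r=o(\sqrt n)$. If $r=\Theta(\sqrt n)$, then $f$ and both bounds on $\beta(G)$ have order $n^{2/3}/(\log n)^{1/3}$.
\end{proof}

Several questions remain.

\begin{openproblem}
For $r=n^\alpha$ with $0<\alpha<1/2$, does $\zeta(G)(\log r)^{1/3}/r^{4/3}$ converge in probability to a constant?
\end{openproblem}

\begin{openproblem}
What is the order of $\beta(G)$ for $r=o(\sqrt n)$? The best lower bounds we know are $\Omega(n/r^2)$ from~\cite{LMP} and the one in Theorem~\ref{thm:beta}. Is the larger of the two tight up to logarithmic factors?
\end{openproblem}

\begin{openproblem}
Our proofs, like those in~\cite{LMP}, are for the torus. Does Theorem~\ref{thm:main} also hold for the random geometric graph in the square $[0,\sqrt n]^2$?
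\end{openproblem}

\end{document}
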